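\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Remark{\medskip\noindent{\bf Remark: }}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}

\title{A pointwise proof of the $L^p$ estimates for the spatially
homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Desvillettes and Mouhot on the
propagation, uniformly in time, and the appearance of weighted $L^p$ norms for
hard potentials, with or without angular cutoff. One pointwise inequality shows
that the part of the solution lying above a fixed height is a subsolution of a
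damped linear equation. The theorem then reduces to estimates of moments in
$L^1$. No smoothing property of the gain operator is used.
\end{abstract}

\begin{center}
{\bf Une preuve ponctuelle des estimations $L^p$\\
pour l'\'equation de Boltzmann homog\`ene}
\end{center}

\begin{abstract}
Nous red\'emontrons le th\'eor\`eme de Desvillettes et Mouhot sur les normes
$L^p$ \`a poids. La partie de la solution situ\'ee au-dessus d'un niveau fix\'e
est sous-solution d'une \'equation lin\'eaire amortie, ce qui ram\`ene le
probl\`eme \`a des estimations de moments dans $L^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

We study nonnegative solutions $f(t,v)$, $v\in\R^N$, $N\ge2$, of the spatially
homogeneous Boltzmann equation
\begin{equation}\label{eq:boltz}
 \partial_t f=Q(f,f),\qquad
 Q(f,f)(v)=\int_{\R^N}\int_{\Sp^{N-1}}(f'f'_*-ff_*)\,B\,d\sigma\,dv_* .
\end{equation}
Here $f_*$, $f'$, $f'_*$ are the values of $f$ at $v_*$ and at
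\[ v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
   v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma . \]
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. Since $f'f'_*$ is even
in $\sigma$, we may symmetrize the kernel $B$ and suppose that it vanishes for
$\theta>\pi/2$.
\medskip

\noindent{\bf Assumptions}: We take $B=|v-v_*|^\gamma\,b(\cos\theta)$, with
$b\ge0$ and
\begin{equation}\label{eq:hyp}
 0\le\gamma\le1,\qquad
 0<A:=\int_{\Sp^{N-1}}b(\cos\theta)\,\sin^2(\theta/2)\,d\sigma<+\infty .
\end{equation}
The cutoff case is the one in which $b$ is integrable on the sphere.
\medskip

In the cutoff case, $L^\infty$ bounds go back to Carleman~\cite{Ca} and
Arkeryd~\cite{Ar83}, and $L^p$ bounds to Gustafsson~\cite{Gu}, who used
interpolation. Mouhot and Villani~\cite{MV} derived explicit $L^p$ bounds from
the smoothing property of the gain operator due to Lions~\cite{Li}. Desvillettes
and Mouhot~\cite{DM} then treated kernels with and without cutoff together.
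Their proof combines an $L^p$ inequality for small angles with another one for
large angles. These are elementary, but give bounds which may grow with time.
For uniform bounds they call on \cite[Theorem~4.1]{MV}, and so on the smoothing
property.

Later proofs in the cutoff case, by Alonso, Gamba and
Taskovi\'c~\cite{AG11,AG22,AGT}, replace smoothing by a gain of integrability
for the gain operator when $\gamma>0$, and use convolution inequalities and the
entropy when $\gamma=0$. Without cutoff, one can also exploit the regularizing
effect of grazing collisions~\cite{Si,Al}. This requires a lower bound on the
singularity of $b$, which is not assumed in~\cite{DM}.

The purpose of this note is to prove the whole theorem of~\cite{DM} by an
argument
\begin{itemize}
\item which rests on one pointwise inequality, where neither $p$ nor the weight
appears,
\item which gives bounds uniform in time at once, for all the kernels
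\eqref{eq:hyp},
\item and which takes from the theory of the equation only the existence of
$L^1$ solutions for bounded $b$, with the conservation laws and the
$H$-theorem.
\end{itemize}

We write $\br v=(1+|v|^2)^{1/2}$ and $\|f\|_{L^p_q}=\|f\br v^q\|_{L^p}$. The
definition of weak solutions is recalled in Section~\ref{sec:limit}.

\begin{theorem}\label{theo:main}
Let $B$ satisfy \eqref{eq:hyp} and let $1<p<+\infty$. Let $q\ge0$ in the cutoff
case, and $q>0$ otherwise. For every nonnegative, nonzero
$f_0\in L^1_{pq+2}\cap L^p_q$, equation \eqref{eq:boltz} has a weak solution
$f$ with initial datum $f_0$ such that
\begin{itemize}
\item for all $t\ge0$,
\begin{equation}\label{eq:prop} \|f(t)\|_{L^p_q}\le C; \end{equation}
\item if $\gamma>0$, then for all $r>q$ and $t>0$,
\begin{equation}\label{eq:app}
 \|f(t)\|_{L^p_r}\le C_r\,\big(1+t^{-(r-q)/\gamma}\big).
\end{equation}
\end{itemize}
The constants are explicit. They depend only on $N,\gamma,b,p,q$ (and $r$), on
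a lower bound for $\|f_0\|_{L^1}$, and on upper bounds for
$\|f_0\|_{L^1_{pq+2}}$ and $\|f_0\|_{L^p_q}$.
\end{theorem}

\Remarks
\smallskip

1. This statement contains \cite[Theorem~1.1]{DM}. There one assumes
$b(\cos\theta)\sin^{N-2}\theta=O(\theta^\nu)$ with $\nu>-3$, which implies
$A<+\infty$, and $f_0\in L^1_{\max(p,2)q+2}\cap L^p_q$. The weight satisfies
$q\ge0$ if $\nu>-1$ (then $b$ is integrable), $pq>2$ if $-2<\nu\le-1$, and
$pq>4$ if $\nu\le-2$. We see that the last two conditions can be replaced by
$q>0$. The condition $A>0$ only excludes $Q\equiv0$.
\smallskip

2. Several ingredients come from earlier work. From~\cite{DM} we take the
absorption of small angles by large ones, the use of parity in the estimate of
the weight, and the final comparison with an ordinary differential equation.
The first identity in \eqref{eq:cv} is the cancellation lemma of~\cite{ADVW},
and the second is its well-known singular counterpart. The entropy is used to
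discard the high values of $f$ in~\cite{AGT,AG22}, for Maxwellian molecules.
Comparison with a barrier through the linear Boltzmann equation is the method
of Gamba, Panferov and Villani~\cite{GPV}, and the functions $(f-\ell)_+$ are
those of De Giorgi's method, used without cutoff in~\cite{Al,SS}.
Lemma~\ref{lem:povzner} and estimate \eqref{eq:C3} are versions of Povzner's
inequality and its usual consequence~\cite{Po,El,We,LM}; we prove them in order
to check that they are uniform in the cutoff. What we have not found in the
literature is Proposition~\ref{prop:key}, and the resulting reduction of the
theorem to $L^1$ estimates.
\medskip

Section~\ref{sec:estim} contains the pointwise inequality and its integrated
forms. In Section~\ref{sec:flow} we deduce \eqref{eq:prop} and \eqref{eq:app}
for truncated kernels and data. The truncations are removed in
Section~\ref{sec:limit} by a standard compactness argument.

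\section{Pointwise and functional estimates on the collision operator}
\label{sec:estim}

Throughout, $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$, so that
$s^2\le1/2\le c^2$. We write
\[ \sigma=\cos\theta\,\frac{v-v_*}{|v-v_*|}+\sin\theta\;u,\qquad
   b(\cos\theta)\,d\sigma=d\beta(\theta)\,du , \]
where $du$ is the uniform probability on the unit vectors orthogonal to
$v-v_*$. Thus $A=\int s^2\,d\beta$, and
\begin{equation}\label{eq:geom}
\begin{gathered}
 v'=c^2v+s^2v_*+cs\,|v-v_*|\,u,\\
 |v'_*-v|=c\,|v-v_*|,\qquad |v'-v|=s\,|v-v_*| .
\end{gathered}
\end{equation}
For a function $F\ge0$ we set
\[ m_k(F)=\int_{\R^N}F\,\br v^k\,dv,\qquad
   L[F](v)=\int_{\R^N}|v-v_*|^\gamma\,F_*\,dv_* . \]
For fixed $v$ and $\theta\in(0,\pi/2]$, one has
\begin{equation}\label{eq:cv}
\begin{aligned}
 \iint|v-v_*|^\gamma\,F(v'_*)\,du\,dv_*&=c^{-N-\gamma}\,L[F](v),\\
 \iint|v-v_*|^\gamma\,F(v')\,du\,dv_*&=s^{-N-\gamma}\,L[F](v).
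\end{aligned}
\end{equation}
Indeed, let $v_*$ be uniformly distributed on the sphere of center $v$ and
radius $R$, and let $u$ have law $du$. By \eqref{eq:geom} and invariance under
rotations about $v$, the points $v'_*$ and $v'$ are uniformly distributed on
the concentric spheres of radii $cR$ and $sR$. Integration against
$R^{N-1+\gamma}\,dR$ gives \eqref{eq:cv}.

In this section $f=f(v)\ge0$ is any function such that
\begin{equation}\label{eq:macro}
 \int_{\R^N} f\,dv\ge\rho>0,\qquad
 \int_{\R^N} f\,\big(\br v^2+\log^+f\big)\,dv\le H .
\end{equation}
We first check that the high values of $f$ contribute little to the collision
frequency.

\begin{lemma}\label{lem:freq}
There are $a,\Lambda>0$, depending only on $N,\rho,H$, such that
\[ L[f]\ge a\,\br v^\gamma,\qquad L[f\,1_{f>\Lambda}]\le2^{-N-1}L[f] . \]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:freq}]
Fix $R>1$ such that $HR^{-2}+H/\log R+2^NR^{1-N}\le\rho/2$. These three terms
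bound the mass of $f_*$ on the sets $\{\br{v_*}>R\}$, $\{f_*>R\}$ and
$\{f_*\le R,\ |v-v_*|<1/R\}$. Outside these sets,
$\br v\le R+|v-v_*|\le2R^2|v-v_*|$. The first inequality follows, with
$a=\rho/(4R^2)$. Next, $|v-v_*|\le\br v\br{v_*}$ and the Cauchy--Schwarz
inequality give
\[ L[f\,1_{f>\Lambda}]\le\br v^\gamma\int_{f_*>\Lambda}f_*\,\br{v_*}\,dv_*
   \le\frac{H}{\sqrt{\log\Lambda}}\,\br v^\gamma , \]
and we take $\log\Lambda=(2^{N+1}H/a)^2$.
\end{proof}

Fix $\kappa>0$ with $4\kappa<\int d\beta\le+\infty$. Since
$c^{-N-\gamma}-1=O(s^2)$ and $A<+\infty$, we can then fix
$\theta_0\in(0,\pi/2)$ so small that
\begin{equation}\label{eq:theta}
 \int_{\theta_0}^{\pi/2}d\beta>4\kappa,\qquad
 \int_0^{\theta_0}\big(c^{-N-\gamma}-1\big)\,d\beta\le\kappa .
\end{equation}
We define a height $M$, and a function $g$ of the velocity and of $\theta$, by
\[ M=\frac{4\Lambda}{\sin^{N+\gamma}(\theta_0/2)},\qquad
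   g=\begin{cases} f&\text{if }\theta<\theta_0,\\
     f\,1_{f>\Lambda}&\text{if }\theta\ge\theta_0.\end{cases} \]

Here is the main step. It says that the part of $f$ above the height $M$
undergoes the full loss term, while its gain term only involves $g$.

\begin{proposition}\label{prop:key}
Let $b$ be integrable, $\ell\ge M$ and $h=(f-\ell)_+$. Then, for almost every
$v$,
\begin{equation}\label{eq:key}
 1_{f>\ell}\;Q(f,f)\le
 \int_{\R^N}\int_{\Sp^{N-1}}\big(h'g'_*-hf_*\big)\,B\,d\sigma\,dv_* .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $f(v)\le\ell$, then $h(v)=0$ and the right-hand side is nonnegative. If
$f(v)>\ell$, we use $f=h+\ell$, $f'\le h'+\ell$ and
$f'_*\le g'_*+\Lambda\,1_{\theta\ge\theta_0}$ to get
\[ f'f'_*-ff_*\le\big[h'g'_*-hf_*\big]
   +\big[\ell\,(g'_*-f_*)+\Lambda\,f'\,1_{\theta\ge\theta_0}\big]. \]
Integrate the second bracket against $|v-v_*|^\gamma\,du\,dv_*$ by means of
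\eqref{eq:cv}. For $\theta<\theta_0$ the result is
$\ell\,(c^{-N-\gamma}-1)\,L[f]$. For $\theta\ge\theta_0$ it is
\[ \ell\,c^{-N-\gamma}L[f\,1_{f>\Lambda}]-\ell\,L[f]+\Lambda\,s^{-N-\gamma}L[f]
   \le\Big(\frac\ell2-\ell+\frac M4\Big)L[f]\le-\frac\ell4\,L[f], \]
by Lemma~\ref{lem:freq} and $c^{-N-\gamma}\le2^N$. In view of \eqref{eq:theta},
the total integral against $d\beta$ is nonpositive.
\end{proof}

To integrate \eqref{eq:key} against a weight, we need an upper bound for
\[ \Delta_k=\frac1{s^2}\int\big(\br{v'}^k-\br v^k\big)\,du . \]

\begin{lemma}\label{lem:povzner}
For $k>2$, with $\lambda_k=(8/9)^{(k-2)/2}<1$,
\begin{equation}\label{eq:P1}
 \Delta_k\le-\br v^k+\lambda_k\br{v_*}^k+C_k\br v^{k-2}\br{v_*}^2 .
\end{equation}
For all $k>0$,
\begin{equation}\label{eq:P2}
 |v-v_*|^\gamma\,\Delta_k\le C_k\,\br{v_*}^{k+2+\gamma}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:povzner}]
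Put $x=c\br v$ and $y=s\br{v_*}$. By \eqref{eq:geom},
\[ \br{v'}^2=x^2+2xy\,\xi+y^2,\qquad
   \xi=\frac{|v-v_*|\;u\cdot v_*}{\br v\br{v_*}} . \]
The quantity $\xi$ is odd in $u$. Also $|\xi|<1$, because
$|v-v_*|\,|u\cdot v_*|$ is at most the area of the parallelogram spanned by $v$
and $v_*$.

Let $k>2$. The function $\phi(z)=(x^2+2xz\xi+z^2)^{k/2}$ satisfies
$\phi'(0)=kx^{k-1}\xi$ and $\phi''(z)\le k(k-1)(x+z)^{k-2}$ for $z\ge0$. As
$x+z\le\max(4x,4z/3)$, Taylor's formula gives
\begin{align*}
 \int\br{v'}^k\,du
 &\le x^k+k(k-1)\int_0^y(y-z)\big[(4x)^{k-2}+(4z/3)^{k-2}\big]\,dz\\
 &= x^k+C_k\,x^{k-2}y^2+(4/3)^{k-2}y^k .
\end{align*}
This implies \eqref{eq:P1}, since $c^k\le1-s^2$ and $s^k\le2^{-(k-2)/2}s^2$.

For $0<k\le2$, the concavity of $z\mapsto z^{k/2}$ gives instead
\[ \Delta_k\le\frac k2\,\br v^{k-2}\big(\br{v_*}^2-\br v^2\big). \]
In both cases $\Delta_k\le0$ unless $\br v\le C_k\br{v_*}$, and in that region
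\eqref{eq:P2} follows from the same bounds.
\end{proof}

\begin{corollary}\label{coro}
Let $b$ be integrable, and let $f$ satisfy \eqref{eq:macro} and have finite
moments of all orders. Let $\ell\ge M$, $h=(f-\ell)_+$ and $k>0$. Then
\begin{align}
 \int_{f>\ell}Q(f,f)\,dv&\le-K\,m_\gamma(h),\label{eq:C1}\\
 \int_{f>\ell}Q(f,f)\,\br v^k\,dv
   &\le-K\,m_{k+\gamma}(h)+C\,m_0(h)\,m_{k+2+\gamma}(f),\label{eq:C2}\\
 \int_{\R^N}Q(f,f)\,\br v^{k+2}\,dv&\le C-K\,m_{k+2+\gamma}(f).\label{eq:C3}
\end{align}
The constants $C,K>0$ depend only on $N,\gamma,k,\rho,H,\kappa$ and on upper
and lower bounds for $A$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{coro}]
Multiply \eqref{eq:key} by $\br v^k$, with $k\ge0$, and integrate. After the
pre-post collisional change of variables in the gain term, which preserves
$\theta$, the right-hand side becomes
\[ \int s^2\iint h\,g_*\,|v-v_*|^\gamma\Delta_k\,dv_*\,dv\,d\beta
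   \;-\;\iint h\,\br v^k\,L[f-g]\,dv\,d\beta . \]
The first integral vanishes if $k=0$. Otherwise it is at most
$C_kA\,m_0(h)\,m_{k+2+\gamma}(f)$, by \eqref{eq:P2} and $0\le g\le f$. For
$\theta\ge\theta_0$, Lemma~\ref{lem:freq} gives
$L[f-g]\ge\frac a2\br v^\gamma$, so the second integral is at least
$2\kappa a\,m_{k+\gamma}(h)$. This proves \eqref{eq:C1} and \eqref{eq:C2}.

The left-hand side of \eqref{eq:C3} equals
$\int s^2\iint ff_*|v-v_*|^\gamma\Delta_{k+2}\,dv_*\,dv\,d\beta$. We insert
\eqref{eq:P1} and exchange $v$ and $v_*$ in its second term. For its third
term, we put $j=\max(k,2)$ and note, according to which of $|v|$, $|v_*|$ is
larger, that
\[ |v-v_*|^\gamma\br v^k\br{v_*}^2
   \le2\br v^{j+\gamma}\br{v_*}^2+2\br{v_*}^{j+\gamma}\br v^2 . \]
With Lemma~\ref{lem:freq}, we obtain the upper bound
\[ A\,\big[-(1-\lambda_{k+2})\,a\,m_{k+2+\gamma}(f)
   +4\,C_{k+2}\,H\,m_{j+\gamma}(f)\big]. \]
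Since $j<k+2$, we have
$m_{j+\gamma}(f)\le\eta\,m_{k+2+\gamma}(f)+C_\eta H$ for every $\eta>0$. A
small $\eta$ gives \eqref{eq:C3}.
\end{proof}

\section{Application to the flow of the truncated equation}\label{sec:flow}

We use the following classical result (Arkeryd~\cite{Ar72}; see also
\cite{MW,LM}).

\begin{quote}\em
Let $0\le\gamma\le1$, let $b$ be bounded, and let the initial datum be
nonnegative, bounded and compactly supported. Then \eqref{eq:boltz} has a
global solution $f\ge0$, in the sense that
$f(t)=f(0)+\int_0^tQ(f,f)\,d\tau$ in $L^1$. Its $L^1$ moments of all orders are
locally bounded in time, its mass, momentum and energy are conserved, and
$\int f(t)\log f(t)\,dv\le\int f(0)\log f(0)\,dv$.
\end{quote}

Let $f^n$ be this solution for the angular kernel $b_n=\min(b,n)$ and the datum
$\min(f_0,n)\,1_{|v|\le n}$. Because $z\log(1/z)\le z|v|^2+e^{-|v|^2}$ for
$z>0$, the functions $f^n(t)$ satisfy \eqref{eq:macro} for all $t$ and all
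large $n$, with
\[ \rho=\frac12\int f_0\,dv,\qquad
   H=\int f_0\,\big(2\br v^2+\log^+f_0\big)\,dv+\pi^{N/2}. \]
Here $H$ is controlled by the data, as $f_0\log^+f_0\le f_0^p/(p-1)$. By
monotone convergence, for large $n$ the kernel $b_n$ satisfies
\eqref{eq:theta} with the same $\kappa$ and $\theta_0$ as $b$, and its integral
in \eqref{eq:hyp} lies in $[A/2,A]$. Hence $M$ and the constants of
Corollary~\ref{coro} do not depend on $n$ or $t$. We fix such an $n$, with
$n>M$, and write $f=f^n$. The letters $C,K$ now denote positive constants which
depend only on $k$ and on the quantities listed in Theorem~\ref{theo:main}.
\medskip

\noindent{\bf A differential inequality.}
For almost every $v$, the function $t\mapsto f(t,v)$ is locally absolutely
continuous, so $\partial_t(f-\ell)_+=1_{f>\ell}\,Q(f,f)$. By \eqref{eq:C1},
$m_0((f-\ell)_+)$ is nonincreasing for every $\ell\ge M$. The choice $\ell=n$
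shows that $f\le n$. Therefore
\[ F:=(f-M)_+^p=p(p-1)\int_M^n(f-\ell)_+\,(\ell-M)^{p-2}\,d\ell , \]
and all the moments of $F$ are finite and locally Lipschitz in time. Estimates
\eqref{eq:C1} and \eqref{eq:C2} are linear in $h$, so we may integrate them
against the finite measure $p(p-1)(\ell-M)^{p-2}\,d\ell$ on $(M,n)$. The first
gives $m_0(F)\le\|f_0\|_{L^p}^p$. The second then gives, for $k>0$,
\[ \frac d{dt}\,m_k(F)\le-K\,m_{k+\gamma}(F)+C\,m_{k+2+\gamma}(f). \]
The last term is absorbed by adding a multiple of \eqref{eq:C3}. Precisely,
with the same $K$ in both inequalities and $\mu=1+2C/K$, the function
$G=F+\mu\,\br v^2f$ satisfies, with new constants,
\begin{equation}\label{eq:ode}
 \frac d{dt}\,m_k(G)\le C-K\,m_{k+\gamma}(G).
\end{equation}
It controls the norms we are interested in, since
\begin{equation}\label{eq:fp}
 f^p\le2^{p-1}\big(F+M^{p-1}f\big)\le C\,G .
\end{equation}

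\noindent{\bf Propagation.}
If $q>0$, take $k=pq$. As $m_{k+\gamma}(G)\ge m_k(G)$, inequality
\eqref{eq:ode} yields $m_k(G(t))\le\max\{m_k(G(0)),C/K\}$. Thus
\begin{equation}\label{eq:base}
 m_{pq}(F)+m_{pq+2}(f)\le C\qquad\text{for all }t\ge0 .
\end{equation}
If $q=0$, this already follows from the bound on $m_0(F)$ and the conservation
of mass and energy. With \eqref{eq:fp}, we obtain \eqref{eq:prop} for $f^n$.
\medskip

\noindent{\bf Appearance.}
Let $\gamma>0$ and $r>q$. Take $k=pr$, and put $\alpha=\gamma/(k-pq)$ and
$y=m_k(G)$. By H\"older's inequality and \eqref{eq:base},
\[ y^{1+\alpha}\le m_{pq}(G)^\alpha\,m_{k+\gamma}(G)\le C\,m_{k+\gamma}(G). \]
So \eqref{eq:ode} gives $y'\le C-Ky^{1+\alpha}$, whence
\[ y(t)\le(C/K)^{1/(1+\alpha)}+(\alpha Kt)^{-1/\alpha}, \]
the right-hand side being a supersolution which is infinite at $t=0$. Since
$1/\alpha=p(r-q)/\gamma$, this and \eqref{eq:fp} prove \eqref{eq:app} for
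$f^n$.

\section{Passage to the limit}\label{sec:limit}

It remains to let $n\to+\infty$, which we do along the usual lines
(cf.~\cite{Vi}). For $\varphi\in C^2_c(\R^N)$, set
\[ S\varphi(v,v_*)=|v-v_*|^\gamma
   \int\Big(\int\big(\varphi(v')-\varphi(v)\big)\,du\Big)\,d\beta . \]
A weak solution is a nonnegative $f\in L^\infty([0,+\infty);L^1_2)$ such that,
for all such $\varphi$ and all $t\ge0$,
\begin{equation}\label{eq:weak}
 \int f(t)\,\varphi\,dv=\int f_0\,\varphi\,dv
 +\int_0^t\iint ff_*\,S\varphi\,dv_*\,dv\,d\tau ,
\end{equation}
the last integral being absolutely convergent. Each $f^n$ satisfies this
identity, with its own datum and with the operator $S_n$ built on $b_n$.

By \eqref{eq:geom}, $\int(v'-v)\,du=s^2(v_*-v)$. Taylor's formula therefore
bounds the inner integral in $S\varphi$, in absolute value, by
$C_\varphi\,s^2(1+|v-v_*|^2)$. It is also bounded by $2\|\varphi\|_{L^\infty}$.
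If $q>0$, we use the first bound and put $d=2+\gamma$, $d'=d+pq$. If $q=0$,
then $b$ is integrable; we use the second bound and put $d=1$, $d'=2$. In both
cases, with $W=\br v^d+\br{v_*}^d$ and some $\varepsilon_n\to0$,
\begin{equation}\label{eq:tight}
\begin{gathered}
 |S\varphi|+|S_n\varphi|\le C_\varphi W,\qquad
 |S\varphi-S_n\varphi|\le\varepsilon_nW,\\
 \int_0^tm_{d'}(f^n)\,d\tau\le C\,(1+t).
\end{gathered}
\end{equation}
The last bound comes from \eqref{eq:C3} with $k=pq$ if $q>0$, and from the
conservation laws if $q=0$.

By \eqref{eq:tight}, the region $\max(|v|,|v_*|)>R$ contributes at most
$C_\varphi(1+t)R^{d-d'}$ to the last term of \eqref{eq:weak} for $f^n$, where
$d'>d$. On the complementary region, $S_n\varphi$ is bounded and converges
uniformly to $S\varphi$. In particular, the functions
$t\mapsto\int f^n(t)\,\varphi\,dv$ are equicontinuous on bounded intervals.
Since $f^n(t)$ is bounded in $L^p\cap L^1_2$, Ascoli's theorem and a diagonal
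argument give a subsequence such that $f^n(t)\rightharpoonup f(t)$ weakly in
$L^p$ and in $L^1$, for every $t\ge0$. By lower semicontinuity, $f$ inherits
\eqref{eq:prop}, \eqref{eq:app}, the bound in $L^1_2$ and the last bound in
\eqref{eq:tight}.

For each time, $f^nf^n_*$ converges to $ff_*$ weakly in $L^p(\R^{2N})$, since
it is bounded there and converges against tensor products. By dominated
convergence in $\tau$, the part $|v|,|v_*|\le R$ of the last term of
\eqref{eq:weak} passes to the limit. Letting $R\to+\infty$, we conclude that
$f$ satisfies \eqref{eq:weak}. Theorem~\ref{theo:main} is proved. \qed

\Remarks
\smallskip

1. The solution conserves mass and momentum. Its energy is at most the initial
one, and \eqref{eq:base} shows that it is conserved when $q>0$.
\smallskip

2. The proof also describes the high values of $f$ for large times. Estimate
\eqref{eq:C1} holds with $K=2\kappa a$, so by lower semicontinuity
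\[ \|(f(t)-\ell)_+\|_{L^1}\le e^{-2\kappa at}\,\|(f_0-\ell)_+\|_{L^1}
   \qquad(\ell\ge M). \]
In particular $\|f(t)\|_{L^\infty}\le\max\{M,\|f_0\|_{L^\infty}\}$. The height
$M$ depends on $f_0$ only through $\rho$ and $H$. It is explicit but very large
(doubly exponential in $H/\rho$), and we have not tried to optimize it.

\end{document}
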